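\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\proj{\mathsf P}
\def\cW{\mathcal W}
\def\cE{\mathcal E}
\def\cD{\mathcal D}
\def\tO{\widetilde O}
\def\op{{\rm op}}
\def\Cov{{\rm Cov}}
\def\clip{{\rm clip}}

\begin{document}
\title{Deep interpolating neural networks in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study regression from $n$ noisy samples on the $d$-dimensional sphere, with $d^{\ell+\delta}\le n\le d^{\ell+1-\delta}$ for an integer $\ell\ge1$. In this regime linearized neural networks can interpolate the noise without harm, but they only learn polynomials of degree $\ell$. We analyze the networks themselves: fully connected ReLU networks of any fixed depth, with all layers fitted, that interpolate the data with weights of minimal or nearly minimal Euclidean norm.

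We prove that these interpolators are consistent for every target that is well approximated by a network of the same depth whose Frobenius norms have product $o(\sqrt{n/d})$. This threshold is optimal up to logarithmic factors. The class contains all Lipschitz functions of finitely many polynomials of degree $\ell$, including targets that rotationally invariant kernels cannot learn at any polynomial sample size. The same conclusion holds under weight decay.

Beyond two layers the problem is not convex at any width. We solve it by determining the trade-off between training error and norm to leading order, including the constant. This trade-off is the same for every depth, and every network that comes close to it generalizes.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

We are given i.i.d.\ pairs $(y_i,x_i)$, $i\le n$, where $x_i$ is uniform on the sphere $\S^{d-1}(\sqrt d)$ and $y_i=f_\star(x_i)+\eps_i$. The noise $\eps_i\sim{\sf N}(0,\tau^2)$ is independent of $x_i$, and $\tau>0$ is fixed. A predictor $f$ will be judged by the truncated square error
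\[
\cE(f)=\E_x\min\{(f(x)-f_\star(x))^2,1\}.
\]
If $|f_\star|\le K$, clipping $f$ to $[-K,K]$ gives a predictor with excess square risk at most $(1+4K^2)\cE(f)$.

\subsection{Background}

Let $\sigma(t)=\max(t,0)$ and $\bar x=(x,1)$. A network of depth $L\ge2$ with weights $\Theta=(W_1,\dots,W_L)$ computes
\begin{equation}\tag{NN}
f_\Theta(x)=W_L\,\sigma\big(W_{L-1}\cdots\sigma(W_1\bar x)\big).
\end{equation}
Its width is the size of its largest hidden layer. The layers can be rescaled without changing $f_\Theta$, and the smallest resulting value of $L^{-1}\sum_l\|W_l\|_F^2$ is $\|\Theta\|_\times^{2/L}$, where
\[
\|\Theta\|_\times=\prod_{l=1}^L\|W_l\|_F .
\]
Hence minimizing the Euclidean norm of the weights amounts to minimizing $\|\Theta\|_\times$.

Deep networks can fit noisy labels exactly and still predict well \cite{ZBH}. For their linearizations, Ghorbani, Mei, Misiakiewicz and Montanari \cite{GMMM} gave a sharp account of this phenomenon. If $d^{\ell+\delta}\le n\le d^{\ell+1-\delta}$, a kernel method with a rotationally invariant kernel learns at most the projection of $f_\star$ onto polynomials of degree $\ell$. Kernel ridge regression attains this bound, even as the regularization vanishes. This covers the neural tangent kernel of any depth.

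So the linearized model explains why interpolation can be harmless, but it gains nothing from depth or from structure in the target. The nonlinear class (NN) does adapt to structure when it is properly regularized \cite{Bach,GRS}. Can it do both at once? That is, does a deep network that interpolates the noise still learn what a regularized network would learn?

\subsection{A parenthesis}

The available tools do not answer this question, for three reasons.

First, norm-based bounds \cite{GRS} control the generalization gap by a multiple of $\|\Theta\|_\times\sqrt{d/n}$. Fitting the noise forces this quantity to be of order one. A norm-based argument must therefore identify the exact constant.

Second, exact constants are known for linear models with Gaussian covariates, through Gordon's inequality \cite{KZSS,WDY}. The hidden units of a fitted network are not Gaussian, and they depend on the data.

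Third, infinitely wide two-layer networks form a convex class \cite{Bach}, but this fails for $L\ge3$. Placing two networks side by side only gives
\begin{equation}\label{eq:parallel}
\|\Theta\oplus\Theta'\|_\times^{2/L}\le\|\Theta\|_\times^{2/L}+\|\Theta'\|_\times^{2/L},\qquad f_{\Theta\oplus\Theta'}=f_\Theta+f_{\Theta'}
\end{equation}
(balance the layers of each network, then take block matrices). Convex duality is therefore not available.

\subsection{Summary of main results}

\begin{description}
\item[Deep interpolators generalize.] At every fixed depth, each interpolating network of nearly minimal norm has $\cE\to0$, provided the target can be approximated at that depth with norm $o(\sqrt{n/d})$.
\item[Depth does not lower the cost of noise.] The minimal norm is $(1+o(1))\tau\sqrt n/\cW$. Here $\cW\asymp\sqrt d$ is an explicit Gaussian width, which depends on $\ell$ but not on $L$.
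\item[Separation from kernels.] For every Lipschitz $h$ and every normalized quadratic $q$, three-layer interpolators learn $h(q(x))$ from $d^{2+\delta}$ samples. Kernel methods fail on some such targets at every polynomial sample size.
\end{description}
These results concern near-minimizers of the norm, and do not assert that gradient descent finds one. They use the truncated error $\cE$, give no rate of convergence, and exclude the integer scalings $n\asymp d^\ell$.

\section{Generalization error of deep interpolators}

The depth $L\ge2$ is fixed throughout, and `with high probability' (w.h.p.) refers to $d\to\infty$. The notation $\tO(\cdot)$ hides powers of $\log d$.

\begin{assumption}[Sample size at level $\ell$]\label{as:n}
For a fixed integer $\ell\ge1$ and a fixed $\delta>0$, we have $d^{\ell+\delta}\le n\le d^{\ell+1-\delta}$.
\end{assumption}

\begin{assumption}[Target at depth $L$]\label{as:f}
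There are a constant $c>0$ and networks $\Theta_0=\Theta_0(d)$ of depth $L$ such that $\|\Theta_0\|_\times=o(\sqrt{n/d})$ and $\|f_{\Theta_0}-f_\star\|_{L^2}\le d^{-c}$. We denote their width by $N_0$.
\end{assumption}

Let $\proj_{\le\ell}$ be the projector in $L^2(\S^{d-1}(\sqrt d))$ onto polynomials of degree at most $\ell$, and let $\proj_{>\ell}=I-\proj_{\le\ell}$. For a unit vector $\theta\in\R^{d+1}$, put $\sigma_\theta(x)=\sigma(\<\theta,\bar x\>)$ and $\phi_\theta=\proj_{>\ell}\sigma_\theta$. Let $Z$ be the centered Gaussian process on $L^2$ with $\E Z(f)Z(g)=\<f,g\>_{L^2}$, and define
\[
\cW=\E\sup_{\|\theta\|_2=1}|Z(\phi_\theta)| .
\]
For a fixed bias, $Z(\phi_\theta)$ is a spherical spin glass with interactions of degree greater than $\ell$, so $\cW$ is a ground state energy.

\subsection{Minimum norm interpolation and weight decay}

\begin{theorem}[Risk of deep interpolators]\label{thm:main}
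Let Assumptions \ref{as:n} and \ref{as:f} hold, and consider networks of depth $L$ and width $N\ge N_0+4n$.
\begin{itemize}
\item[(a)] Let $\hat\Theta$ satisfy $f_{\hat\Theta}(x_i)=y_i$ for all $i$, with $\|\hat\Theta\|_\times$ at most $1+o(1)$ times the minimum over such networks. Then, in probability,
\[
\cE(f_{\hat\Theta})\to0,\qquad \frac{\cW\,\|\hat\Theta\|_\times}{\sqrt n}\to\tau .
\]
\item[(b)] Let $0<\lambda=O((d/n)^{1/L})$, and let $\hat\Theta$ be any minimizer of
\[
\frac1n\sum_{i=1}^n(y_i-f_\Theta(x_i))^2+\frac\lambda L\sum_{l=1}^L\|W_l\|_F^2 .
\]
Then $\cE(f_{\hat\Theta})\to0$ in probability.
\end{itemize}
\end{theorem}
See Section \ref{sec:final} for the proof.

\begin{remark}
The theorem also holds for networks with a penalized bias vector in every layer. Adding one constant unit to each hidden layer turns such a network into one of the form (NN). This increases the sum of squared parameters by $L-1$, which is negligible compared with $(n/d)^{1/L}$.
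\end{remark}

\subsection{The trade-off between training error and norm}

Define the root mean square training error and the normalized norm by
\[
e(\Theta)=\Big(\frac1n\sum_{i=1}^n(y_i-f_\Theta(x_i))^2\Big)^{1/2},\qquad t(\Theta)=\frac{\cW\,\|\Theta\|_\times}{\sqrt n}.
\]
Theorem \ref{thm:main} follows from two statements about the line $e+t=\tau$. The first makes no assumption on the target.

\begin{theorem}[Lower bound and stability]\label{thm:lower}
Let Assumption \ref{as:n} hold, and let $f_\star$ be arbitrary. For each $\eta>0$, w.h.p.\ the following hold simultaneously for all networks of depth $L$ and any width.
\begin{itemize}
\item[(a)] $e(\Theta)+t(\Theta)\ge\tau-\eta$.
\item[(b)] If $e(\Theta)+t(\Theta)\le\tau+\eta$, then $\cE(f_\Theta)\le C\eta^{1/6}$, where $C$ depends only on $\tau$.
\end{itemize}
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:upper}
Let Assumptions \ref{as:n} and \ref{as:f} hold. W.h.p.\ there are networks $\Theta^s$, $s\in[0,\tau]$, of depth $L$ and width at most $N_0+4n$, such that uniformly in $s$
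\[
t(\Theta^s)\le s+o(1),\qquad e(\Theta^s)=(1-s/\tau)\,\|\eps\|_2/\sqrt n .
\]
In particular, $\Theta^\tau$ interpolates the data.
\end{theorem}
See Section \ref{sec:lower} for the proof of the lower bound, and Section \ref{sec:upper} for the upper bound.

\subsection{Separation between deep interpolators and kernel methods}

\begin{proposition}\label{prop:examples}
Let Assumption \ref{as:n} hold. Let $f_\star=h(p_1,\dots,p_k)$, where $h:\R^k\to\R$ is a fixed Lipschitz function and the $p_a$ are polynomials of degree at most $\ell$ with bounded $L^2$ norms. Then Assumption \ref{as:f} holds for every $L\ge3$. If the $p_a$ are linear, it also holds for $L=2$.
\end{proposition}

For example, let $d$ be even and $q(x)=(2d)^{-1/2}(\sum_{j\le d/2}x_j^2-\sum_{j>d/2}x_j^2)$, and take $f_\star=\cos q$. Interpolators of depth at least three are consistent at every non-integer exponent $\log n/\log d>2$.

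On the other hand, by symmetry $\proj_{\le\ell}f_\star$ is a polynomial in $q$ of degree at most $\ell/2$. Since $q$ is asymptotically normal, $\|\proj_{>\ell}f_\star\|_{L^2}$ stays bounded away from zero for each $\ell$. By \cite[Theorem 3]{GMMM}, every rotationally invariant kernel method has non-vanishing square error at every polynomial sample size.

\begin{remark}[Optimality of the threshold]
If $\|f_\star\|_{L^2}$ is bounded, Lemma \ref{lem:crude} below gives an interpolator of norm $\tO(\sqrt{n/d})$. A target that cannot be approximated at this norm is therefore not learned.

Moreover, no estimator can be uniformly consistent beyond this threshold. Choose $\lceil5n/d\rceil$ multilinear monomials of degree $\ell$ in the first half of the coordinates, and multiply each by every coordinate in the second half. These products span a space of dimension at least $2n$. By Lemma \ref{lem:product}, its unit vectors can be approximated at norm $\tO(\sqrt{n/d})$. Under an isotropic Gaussian prior on this space, $n$ samples leave at least half of the variance unexplained.
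\end{remark}

\section{Further related work}

Benign overfitting in linear regression was analyzed in \cite{BLLT}. The closest precedent for Theorem \ref{thm:lower} is the uniform convergence of interpolators of Koehler, Zhou, Sutherland and Srebro \cite{KZSS}. They compare the minimal norm with a Gaussian width, for linear models with Gaussian covariates. Minimum $\ell_1$ norm interpolation is treated in \cite{WDY}. Recent work covers other norms and non-Gaussian covariates in linear models \cite{ALSS,BS,KB}.

For nonlinear networks, benign overfitting has been proved in two-layer classification problems in which the dimension is at least of the order of the sample size \cite{FCB,KYS,KGM}. Celentano, Misiakiewicz and Montanari \cite{CMM} observe that the risk bounds of \cite{Bach} do not directly cover the minimum norm two-layer interpolator. In dimension one, that interpolator is inconsistent \cite{JVS}. For deep networks with binary weights, \cite{HHV} proves tempered overfitting: the excess risk is bounded, but need not vanish. The advantage of three layers for targets of the form $h(q(x))$ is known for regularized or layer-wise procedures \cite{NDL,POW}. To our knowledge, consistency of minimum norm interpolators of depth at least three has not been established before with $n\gg d$.

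The proofs use several earlier ideas. Peeling layers at an additive cost is due to Golowich, Rakhlin and Shamir \cite{GRS}. Sampling neurons to approximate a covariance operator is the Nystr\"om argument of \cite{AM}. Lemma \ref{lem:crude} is a variant of a weight bound of Bubeck, Eldan, Lee and Mikulincer \cite{BELM}. Section \ref{sec:upper} adapts the theory of disorder chaos and multiple peaks \cite{Cha,CHL,Eld,HS}; its interpolation and log-convexity arguments follow Chatterjee and Eldan.

\section{Technical background}

\subsection{Notations and standard facts}

By scaling we take $\tau=1$. We set $T=\log d$, and write $\clip(t)$ for the point of $[-T,T]$ nearest to $t$. A quantity is \emph{negligible} if it is smaller than every power of $d$. Constants $c,C>0$ may depend on $\ell,\delta,L$. We write $X=(x_i)_{i\le n}$ and $f(X)=(f(x_i))_{i\le n}$.

Let $\proj_k$ project onto the spherical harmonics of degree $k$. Their dimension $B_k$ is non-decreasing in $k$ and satisfies $B_k\ge(d/2k)^k$. Let $Q_k$ be the Gegenbauer polynomial on $[-1,1]$ with $Q_k(1)=1$. We use the following facts; see \cite[Section 5]{GMMM} for background.
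\begin{itemize}
\item For a ridge function $g_w(x)=g(\<w,x\>)$ with $\|w\|_2=1$, we have $\<\proj_kg_w,\proj_kg_{w'}\>_{L^2}=\|\proj_kg_w\|_{L^2}^2Q_k(\<w,w'\>)$. The degree $k$ component of $w\mapsto\<g_w,h\>_{L^2}$ has $L^2$ norm $B_k^{-1/2}\|\proj_kg_w\|_{L^2}\|\proj_kh\|_{L^2}$.
\item $\|Q_k(\<w,\cdot\>)\|_{L^2}=B_k^{-1/2}$. Also $|Q_k(R)|\le R^2+1/(d-1)$ for $k\ge2$. This follows from Laplace's formula $Q_k(R)=\E(R+i\sqrt{1-R^2}\,U)^k$, where $U$ is a coordinate of a uniform point of $\S^{d-2}$.
\item A harmonic $Y$ of degree $k$ satisfies $\|Y\|_{L^q}\le(q-1)^{k/2}\|Y\|_{L^2}$ for $q\ge2$ \cite{Bec}. The same holds for Gaussian polynomials of degree at most $k$.
\item A $K$-Lipschitz function of $X$ deviates from its mean by $r$ with probability at most $2e^{-cr^2/K^2}$ \cite{Led}.
\item (Contraction \cite{BLM}.) If the $s_i$ are uniform signs and $\varphi_i$ is $|v_i|$-Lipschitz, then $\E\sup_{z\in A}\sum_is_i\varphi_i(z_i)\le\E\sup_{z\in A}\sum_is_iv_iz_i$.
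\end{itemize}

Since $\|\phi_\theta-\phi_{\theta'}\|_{L^2}\le\|\theta-\theta'\|_2$, the Sudakov--Fernique inequality gives $\cW\le C\sqrt d$. Since $\sigma$ is not a polynomial, the bound on $Q_k$ and Sudakov minoration give $\cW\ge c\sqrt d$.

Except with negligible probability, the design belongs to the set $\Omega$ on which
\begin{equation}\label{eq:Omega}
\begin{gathered}
\|X\|_\op\le C\sqrt n,\qquad \max_i\|x_i\|_\infty\le T,\qquad \max_{i\ne j}|\<x_i,x_j\>|\le T\sqrt d,\\
\sup_{\|w\|_2=1}\sum_i\<w,x_i\>^2\,\mathbf 1\{|\<w,x_i\>|>T\}\le CdT .
\end{gathered}
\end{equation}
For the last bound, a union bound shows that every submatrix of $X$ with $d$ rows has squared operator norm at most $CdT$. Hence fewer than $d$ terms of the sum are nonzero.

\subsection{Gaussian comparison}

Write $\theta=(aw,b)$ with $\|w\|_2=1$ and $a\ge0$, and let $\alpha=(a,b)$. Then $\phi_\theta(x)=\phi_\alpha(\<w,x\>)$, where $\phi_\alpha(t)=\sigma(at+b)-p_\alpha(t)$ and $p_\alpha$ is a polynomial of degree at most $\ell$ with bounded coefficients.

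Set $\psi_\alpha=\phi_\alpha\circ\clip$ and $\psi_\theta(x)=\psi_\alpha(\<w,x\>)$. The function $\psi_\alpha$ is bounded and Lipschitz with constants $\tO(1)$, and $\|\psi_\theta-\phi_\theta\|_{L^2}$ is negligible. On $\Omega$,
\begin{equation}\label{eq:tail}
\sup_\theta\sum_i|\phi_\theta(x_i)-\psi_\theta(x_i)|\le\tO(d^{\max(\ell,2)/2})\le d^{-c}\sqrt{nd}.
\end{equation}

Call a deterministic vector $v\in\R^n$ \emph{admissible} if $\|v\|_2^2\le4n$ and $\|v\|_\infty\le T^{C_0}$, for a fixed constant $C_0$. All estimates below are uniform over admissible $v$. We set
\[
\beta=T^2\sqrt{d/n}.
\]

\begin{lemma}\label{lem:gauss}
There is $\alpha_*=\alpha_*(d)$ such that the following hold for admissible $v$, with $\psi=\psi_{\alpha_*}$ and $H(w)=\sum_iv_i\psi(\<w,x_i\>)$.
\begin{itemize}
\item[(a)] $\E\sup_\theta|\sum_iv_i\phi_\theta(x_i)|\le\cW\|v\|_2+o(\sqrt{nd})$.
\item[(b)] $\sup_wH(w)=\cW\|v\|_2+o(\sqrt{nd})$, both in expectation and in probability.
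\item[(c)] W.h.p., $|H(w)-H(w')|\le\tO(\|w-w'\|_2\sqrt{nd}+d)$ for all unit vectors $w,w'$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:tail} we may use $\psi_\theta$ in (a). Restrict each supremum to a net of mesh $n^{-C}$ and size $e^{CdT}$. Replace the maximum by $\beta^{-1}\log\sum e^{\beta(\cdot)}$, at a cost $O(\sqrt{nd}/T)$.

Now replace the summands, one at a time, by Gaussian fields with the same mean and covariance. For a summand $\xi$, the third order Taylor remainder is at most $C\beta^2\<|\xi|^3e^{\beta|\xi|}\>\<e^{\beta|\xi|}\>$. Here the bracket is the Gibbs average defined by the other summands. It is independent of $\xi$, so the expected remainder is $\tO(\beta^2)$. The total error is $\tO(d)=o(\sqrt{nd})$. Up to negligible errors, the resulting field is $\|v\|_2Z(\phi_\theta)$. This proves (a).

Gaussian concentration, over a net of $n^C$ values of $\alpha$ and the two signs, gives
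\[
\cW=\max_\alpha\E\sup_wZ(\phi_{(aw,b)})+O(\sqrt T).
\]
Taking $\alpha_*$ to be a maximizer proves (b) in expectation. The statement in probability follows because $\sup H$ is $\tO(\sqrt n)$-Lipschitz in $X$.

Finally, $H(w)-H(w')$ is a sum of centered independent terms of size $\tO(1)$, with total variance $\tO(n\|w-w'\|_2^2)$. Bernstein's inequality and a union bound over pairs in the net give (c).
\end{proof}

\subsection{Two-layer networks}

Let $\|g\|_{\mathcal B}$ be the least total variation of a signed measure $\nu$ with $g=\int\sigma_\theta\,\nu({\rm d}\theta)$. For $v,z\in\R^n$ define
\[
\|v\|_*=\sup_\theta|\<v,\sigma_\theta(X)\>|,\qquad
M(z)=\min\{\|g\|_{\mathcal B}:g(X)=z\}=\max\{\<v,z\>:\|v\|_*\le1\}.
\]
The last equality is finite-dimensional duality. By Carath\'eodory's theorem, $M(z)$ is attained by a two-layer network with at most $n+1$ units and $\|\Theta\|_\times=M(z)$.

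\begin{lemma}\label{lem:product}
Fix $j\ge1$. Let $K\ge1$, and let $a_1,\dots,a_j\in\R^d$ have norms at most $K$. There is $g$ with $\|g\|_{\mathcal B}\le C_jK^j$ that equals $\prod_r\<a_r,x\>$ whenever $\max_r|\<a_r,x\>|\le K$. It satisfies $|g(x)|\le C_jK^{j-1}\sum_r|\<a_r,x\>|$ everywhere.
\end{lemma}
\begin{proof}
By polarization, the product is a combination of the powers $\<\sum_r\pm a_r,x\>^j$. For $j\ge2$ and $|t|\le jK$,
\[
t^j=\int_0^{jK}j(j-1)b^{j-2}\big[\sigma(t-b)+(-1)^j\sigma(-t-b)\big]{\rm d}b .
\]
For $j=1$ use $t=\sigma(t)-\sigma(-t)$.
\end{proof}

\begin{lemma}\label{lem:crude}
On $\Omega$, we have $M(z)\le\tO(\|z\|_2/\sqrt d)$ for all $z\in\R^n$.
\end{lemma}
\begin{proof}
By duality it suffices to prove $\|v\|_*\ge\sqrt d/\tO(1)$ when $\|v\|_2=1$. Let $v'$ be $v$ with the entries exceeding $4T^3/\sqrt d$ in absolute value set to zero.

\emph{Case $\|v'\|_2^2<1/2$.} Changing the sign of $v$ if necessary, the set $J=\{i:v_i>4T^3/\sqrt d\}$ has $\|v_J\|_2^2\ge1/4$. Take independent uniform signs $s_i$, and let
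\[
w=d^{-1/2}\sum_{i\in J}s_iv_ix_i,\qquad g(x)=\sigma(\<w,x\>-T^3).
\]
Then $\E\|g\|_{\mathcal B}\le2T^3$. Moreover $\<w,x_j\>$ equals $s_jv_j\sqrt d\,\mathbf 1_{j\in J}$ plus a centered $T$-subgaussian variable independent of $s_j$. Hence $\E g(x_j)\ge\frac38v_j\sqrt d$ for $j\in J$, and $\E g(x_j)$ is negligible for $j\notin J$. This gives $2T^3\|v\|_*\ge c\sqrt d$.

\emph{Case $\|v'\|_2^2\ge1/2$.} Let $k=2\ell+3$ and $\gamma\sim{\sf N}(0,I_d)$, and let ${\rm He}_k$ be the Hermite polynomial. Define
\[
\zeta(x)=\frac{{\rm He}_k(\<\gamma,x\>/\sqrt d)}{\sqrt{k!}},\qquad u=d^{-1/2}\sum_jv_j'\zeta(x_j)x_j,\qquad f(x)=\zeta(x)\<u,x\>.
\]
We have $\E\zeta(x_i)\zeta(x_j)=(\<x_i,x_j\>/d)^k$. On $\Omega$, the matrices with entries $(\<x_i,x_j\>/d)^k$ and $(\<x_i,x_j\>/d)^{k+1}$ are $I+o(1)$ in operator norm. Therefore
\[
\E\<v',f(X)\>=\sqrt d\,\E\|u\|_2^2\ge(\tfrac12-o(1))\sqrt d,\qquad \E\<u,x_i\>^2\le2T^2+2d(v_i')^2 .
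\]
Since $\|v-v'\|_1\le\sqrt d/(4T^3)$, it follows that $\E\<v,f(X)\>\ge\sqrt d/3$.

By hypercontractivity, $\|u\|_2$, $\|\gamma\|_2/\sqrt d$ and all the $\<u,x_i\>$ and $\<\gamma,x_i\>/\sqrt d$ are $\tO(1)$, except with negligible probability. On that event Lemma \ref{lem:product} gives $M(f(X))=\tO(1)$. The exceptional event contributes negligibly, by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $p$ be a harmonic of degree $1\le j\le\ell$ with $\|p\|_{L^2}=1$. There is $g$ with $\|g\|_{\mathcal B}=\tO(d^{(j-1)/2})$ and $\|g-p\|_{L^2}$ negligible. On $\Omega$, all such $p$ satisfy $M(p(X))=\tO(d^{(j-1)/2})$.
\end{lemma}
\begin{proof}
Writing $p$ as a symmetric traceless tensor gives $p(x)=\sum_{I\in[d]^{j-1}}x_I\<t_I,x\>$, where $x_I$ is a monomial and $\sum_I\|t_I\|_2^2\le C$. Thus $\sum_I\|t_I\|_2\le Cd^{(j-1)/2}$.

Apply Lemma \ref{lem:product} with $K=T$ to each term $x_I\<u,x\>$, $\|u\|_2=1$. The $L^2$ error is negligible. On $\Omega$, the error at $x_i$ vanishes unless $|\<u,x_i\>|>T$, in which case it is $\tO(|\<u,x_i\>|)$. By \eqref{eq:Omega} the error vector has Euclidean norm $\tO(\sqrt d)$, so Lemma \ref{lem:crude} corrects it at cost $\tO(1)$.
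\end{proof}

\section{Proof of Theorem \ref{thm:lower}: lower bound and stability}\label{sec:lower}

\subsection{Outline}

Let $u_\Theta=\clip(f_\Theta-f_\star)$. The proof rests on a complexity bound whose leading constant does not depend on the depth.

\begin{proposition}\label{prop:width}
Fix $t\in[0,3]$. Let $v$ be deterministic with $\|v\|_2^2\le4n$ and $\|v\|_\infty\le T$, and let $s_i$ be uniform signs independent of $X$. With probability at least $1-1/n$,
\[
\sup_{\Theta:\,t(\Theta)\le t}\ \sum_{i=1}^ns_iv_iu_\Theta(x_i)\le t\sqrt n\,\|v\|_2+o(n).
\]
\end{proposition}

The difficulty is that upper layers can turn the low-degree part of the first layer into high-degree functions, which could then fit noise. We show that this low-degree part is described by $n d^{-c}$ bits, which are shared by all upper units. Since $u_\Theta$ is bounded, a union bound over these descriptions costs only $o(n)$.

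Proposition \ref{prop:width} immediately gives part (a). For part (b), we use the training points whose noise happens to be small as a validation set.

\subsection{Proof of Proposition \ref{prop:width}}

By homogeneity, $f_\Theta=(t\sqrt n/\cW)f_{\Theta'}$, where $\|W_1'\|_F=1$ and the other layers of $\Theta'$ have Frobenius norm at most one. Let $h_l$ be the vector of activations in the $l$-th hidden layer of $\Theta'$.

\medskip\noindent{\bf Step 1. Describing the low-degree part of the first layer.}
Let
\[
r=d^{\delta/4}\sqrt{d/n},\qquad m=\lceil CTr^{-2}\rceil,\qquad p_\theta=\proj_{\le\ell}\sigma_\theta .
\]
Note that $\|p_\theta\|_{L^2}\le1$. Write the rows of $W_1'$ as $\sqrt{\pi_k}\,\theta_k$, with $\theta_k$ unit vectors and $\sum_k\pi_k=1$. Put $\Sigma=\sum_k\pi_k\,p_{\theta_k}\otimes p_{\theta_k}$. This is an operator on a space of dimension $B\le Cd^\ell$. For $\|a\|_2\le1$, the function $\proj_{\le\ell}\<a,h_1\>$ lies in the image of the unit ball under $\Sigma^{1/2}$.

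Draw $\vartheta_1,\dots,\vartheta_m$ independently from $\sum_k\pi_k\delta_{\theta_k}$, and let $\hat\Sigma=m^{-1}\sum_jp_{\vartheta_j}\otimes p_{\vartheta_j}$. The matrices
\[
(\Sigma+r^2I)^{-1/2}(p_{\vartheta_j}\otimes p_{\vartheta_j}+r^2I)(\Sigma+r^2I)^{-1/2}
\]
are positive, have mean $I$, and have norm at most $1+r^{-2}$. By the matrix Chernoff bound \cite{Tro}, their average has an eigenvalue below $1/2$ with probability at most $B\exp\{-m/(8+8r^{-2})\}<1$. So for some draw, $\Sigma\preceq2(\hat\Sigma+r^2I)$.

Round the $\vartheta_j$ to a fixed $1/n$-net of the unit sphere. We conclude that there is a tuple $\vartheta$ of net points such that, for every $\|a\|_2\le1$, the function $\<a,h_1\>$ belongs to
\[
\cD_1(\vartheta)=\Big\{g:\ \|g\|_{\mathcal B}\le1,\ \ \proj_{\le\ell}g=m^{-1/2}\sum_{j\le m}c_jp_{\vartheta_j}+q\ \text{ with }\|c\|_2\le2,\ \|q\|_{L^2}\le3r\Big\}.
\]
These classes do not depend on the data. The logarithm of their number is at most $CmdT=\tO(nd^{-\delta/2})$.

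\medskip\noindent{\bf Step 2. The first layer.}
Fix $\vartheta$. For a class $\cD$, write $S(\cD)=\sup_{g\in\cD}\sum_is_iv_ig(x_i)$. Split $g\in\cD_1(\vartheta)$ into $\proj_{>\ell}g$ and the two terms in the definition of $\cD_1$. Apply Lemma \ref{lem:gauss}(a) to the first part, conditionally on the signs, and Cauchy--Schwarz to the other two. This gives
\[
\E S(\cD_1)\le\cW\|v\|_2+o(\sqrt{nd})+2\|v\|_2+3r\sqrt B\,\|v\|_2=\cW\|v\|_2+o(\sqrt{nd}),
\]
because $r\sqrt B\le Cd^{1/2-\delta/4}$.

\medskip\noindent{\bf Step 3. The upper layers.}
Let $\cD_{l+1}$ be the convex hull of $\{\pm\sigma\circ g:g\in\cD_l\}$. Write the rows of $W'_{l+1}$ as $\rho_jb_j$, with $b_j$ unit vectors and $\rho_j\ge0$. For $\|a\|_2\le1$,
\[
\<a,h_{l+1}\>=\sum_ja_j\rho_j\,\sigma(\<b_j,h_l\>),\qquad\sum_j|a_j|\rho_j\le1 .
\]
By induction $\<a,h_l\>\in\cD_l$ for each $l$. In particular $f_{\Theta'}\in\cD_{L-1}$.

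Condition on $X\in\Omega$. All $g\in\cD_l$ satisfy $\|g(X)\|_2\le C\sqrt n$. The variable $S(\cD_{l+1})$ is the maximum of the two variables $S(\pm\sigma\circ\cD_l)$. By contraction, each has mean at most $\E_sS(\cD_l)$. By the Efron--Stein inequality for suprema of linear forms \cite{BLM}, each has variance at most $CT^2n$. Hence
\[
\E_sS(\cD_{l+1})\le\E_sS(\cD_l)+CT\sqrt n .
\]
The complement of $\Omega$ contributes negligibly. We obtain $\E S(\cD_{L-1})\le\cW\|v\|_2+o(\sqrt{nd})$.

\medskip\noindent{\bf Step 4. The union bound.}
Define
\[
Y_\vartheta=\sup_{g\in\cD_{L-1}(\vartheta)}\sum_is_iv_i\,\clip\Big(\frac{t\sqrt n}{\cW}\,g(x_i)-f_\star(x_i)\Big).
\]
Contraction and Step 3 give $\E Y_\vartheta\le t\sqrt n\|v\|_2+o(n)$. Changing one pair $(s_i,x_i)$ changes $Y_\vartheta$ by at most $2T^2$. By McDiarmid's inequality and the count in Step 1, with probability at least $1-1/n$ all the $Y_\vartheta$ exceed their means by at most $\tO(nd^{-\delta/4})$. \qed

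\subsection{Proof of Theorem \ref{thm:lower}}

Write $\eps_i=s_iv_i$ with $v_i=|\eps_i|$, and condition on $v$. W.h.p.\ $\|v\|_\infty\le T$ and $\|v\|_2^2=n+o(n)$. Since clipping moves $f_\Theta(x_i)-f_\star(x_i)$ towards $\eps_i$, the vector $u=u_\Theta(X)$ satisfies
\begin{equation}\label{eq:close}
\|\eps-u\|_2\le e(\Theta)\sqrt n .
\end{equation}
We may assume that $\eta$ is small and that $t(\Theta)\le2$. Round $t(\Theta)$ up to a multiple $t$ of $\eta/2$. There are finitely many such values, so w.h.p., for all $\Theta$,
\begin{equation}\label{eq:corr}
\<\eps,u\>\le tn+o(n).
\end{equation}
Thus $e(\Theta)\sqrt n\,\|\eps\|_2\ge\<\eps,\eps-u\>\ge(1-t-o(1))n$. This proves (a).

\medskip\noindent{\bf Step 1. Near equality determines the fitted values.}
Suppose $e(\Theta)+t(\Theta)\le1+\eta$, so that $e(\Theta)\le1-t+2\eta$. If $t\le1$, then \eqref{eq:close} and \eqref{eq:corr} give
\begin{equation}\label{eq:par}
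\|u-t\eps\|_2^2=\|u-\eps\|_2^2+2(1-t)\<u-\eps,\eps\>+(1-t)^2\|\eps\|_2^2\le C\eta n .
\end{equation}
If $1<t\le1+2\eta$, the same bound follows directly from \eqref{eq:close}.

Let $a=\eta^{1/6}$ and $I=\{i:v_i\le a\}$. W.h.p.\ $can\le|I|\le Can$. From \eqref{eq:par},
\begin{equation}\label{eq:two}
\frac1{|I|}\sum_{i\in I}|u_i|\le Ca,\qquad\sum_{i\notin I}\eps_iu_i\ge(t-C_1a^3)n .
\end{equation}

\medskip\noindent{\bf Step 2. A class that does not depend on the points in $I$.}
Let $\mathcal C$ consist of the networks with $t(\Theta)\le t$ that satisfy the second inequality in \eqref{eq:two}. We may assume that it is non-empty. Given $v$, it is independent of $(s_i,x_i)_{i\in I}$.

Apply Proposition \ref{prop:width} to the vector equal to $v_i$ outside $I$ and to $a$ on $I$. Its squared norm is at most $(1+Ca^3)n$. With probability at least $1-1/n$, every $\Theta\in\mathcal C$ satisfies
\[
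(t-C_1a^3)n+a\sum_{i\in I}s_iu_\Theta(x_i)\le(t+Ca^3)n .
\]
Since $|u_\Theta|\le T$, the exceptional event has no effect on the following expectation. W.h.p.\ over the data outside $I$,
\[
\E_I\sup_{\Theta\in\mathcal C}\frac1{|I|}\sum_{i\in I}s_iu_\Theta(x_i)\le Ca ,
\]
where $\E_I$ averages over $(s_i,x_i)_{i\in I}$.

\medskip\noindent{\bf Step 3. Concluding the proof.}
The points $(x_i)_{i\in I}$ are i.i.d.\ and independent of $\mathcal C$. By symmetrization, contraction and McDiarmid's inequality, w.h.p.\ every $\Theta\in\mathcal C$ satisfies
\[
\E_x\min\{|u_\Theta(x)|,1\}\le\frac1{|I|}\sum_{i\in I}|u_\Theta(x_i)|+Ca .
\]
The left side is at least $\cE(f_\Theta)$. Together with \eqref{eq:two}, this proves (b). \qed

\section{Proof of Theorem \ref{thm:upper}: upper bound}\label{sec:upper}

\subsection{Outline}

The noise will be fitted by the first layer, at the following cost.

\begin{proposition}\label{prop:cost}
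W.h.p., $M(\eps)\le(1+o(1))\sqrt n/\cW$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For any finite two-layer network $g$, the function $\sigma\circ g$ is computed at depth $L\ge3$ with norm $\|g\|_{\mathcal B}$, by letting the upper layers be scalars equal to one. By \eqref{eq:parallel}, $g=\sigma\circ g-\sigma\circ(-g)$ is computed with norm at most $2^{L/2}\|g\|_{\mathcal B}$.

Let $g_0$ interpolate $(f_\star-f_{\Theta_0})(X)$ with minimal norm. By Markov's inequality and Lemma \ref{lem:crude}, w.h.p.\ $\|g_0\|_{\mathcal B}=o(\sqrt{n/d})$. Let $g_1$ interpolate $\eps$ with minimal norm. Define
\[
f_{\Theta^s}=f_{\Theta_0}+g_0+s\,\sigma(g_1+T)-sT .
\]
For $L=2$, replace the last two terms by $sg_1$. W.h.p.\ $\|\eps\|_\infty\le T$, so $f_{\Theta^s}(X)=f_\star(X)+s\eps$.

The third term has norm at most $s(M(\eps)+T)$, and the others have norm $o(\sqrt{n/d})$. The claim follows from \eqref{eq:parallel} and Proposition \ref{prop:cost}. The total width is at most $N_0+4n$.
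\end{proof}

To prove Proposition \ref{prop:cost}, we average many nearly orthogonal near-maximizers of the function $H$ of Lemma \ref{lem:gauss}.

Fix an admissible $v$. Let $\<\cdot\>_X$ be the Gibbs measure on unit vectors with density proportional to $e^{\beta H(w)}$. Let $X^\rho$ be obtained from $X$ by keeping each point with probability $\rho$, and resampling it otherwise. Define the probability measure
\[
\mu=\E\big[\<\cdot\>_{X^{\rho_*}}\,\big|\,X\big],\qquad\rho_*=1-T^{-1/2}.
\]
Since $H$ is $n^C$-Lipschitz, $\<H\>_X\ge\beta^{-1}\log\int e^{\beta H}\ge\sup H-O(\sqrt{nd}/T)$. Also $\E\int H\,{\rm d}\mu=\rho_*\E\<H\>_X$ up to a negligible error, because $\psi$ has negligible mean. With Lemma \ref{lem:gauss}(b), this gives
\begin{equation}\label{eq:near}
\E\int(\sup H-H)\,{\rm d}\mu=o(\sqrt{nd}).
\end{equation}

We write $R=\<w,w'\>$ for the overlap. Let $\kappa(R)=\<F(w),F(w')\>$ be a positive definite kernel with $\kappa(1)=1$. Let $\<F\>_X=\sum_{S\subseteq[n]}F_S$ be the Efron--Stein decomposition, and put $\omega_p=\sum_{|S|=p}\E\|F_S\|^2$. Then $\sum_p\omega_p\le1$, and
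\begin{equation}\label{eq:ES}
\E\<\kappa(R)\>_{X,X^\rho}=\sum_p\rho^p\omega_p,\qquad\E\iint\kappa(R)\,{\rm d}\mu\,{\rm d}\mu=\sum_p\rho_*^{2p}\omega_p .
\end{equation}
In the first expression, $w$ and $w'$ are drawn from the Gibbs measures of $X$ and $X^\rho$ respectively.

\subsection{Proof of Proposition \ref{prop:cost} for $\ell\ge2$}

Let $\zeta=d^{(1-\ell)/2}+d^2/n$. Since $\ell\ge2$, we have $\zeta\le d^{-c}$.

\begin{lemma}\label{lem:chaos}
Uniformly in $j\ge1$,
\[
a_j:=\E\iint Q_j(R)\,{\rm d}\mu\,{\rm d}\mu\le\tO(\zeta B_j^{-1/2})+d^{-\ell-2}.
\]
\end{lemma}

\begin{proof}
{\bf Step 1. Correlation with a random neuron.}
Let $\psi_w=\psi(\<w,\cdot\>)$ and $h\in L^2$. We claim that, for uniform $w$ and $2\le q\le2T^2$,
\begin{equation}\label{eq:Lq}
\big(\E_w|\<\psi_w,h\>_{L^2}|^q\big)^{1/q}\le\tO(d^{-(\ell+1)/2})\|h\|_{L^2}.
\end{equation}
Take $\|h\|_{L^2}=1$ and $K=\lceil4(\ell+1)q\rceil$, and decompose $w\mapsto\<\psi_w,h\>_{L^2}$ by degree. The degrees $k\le\ell$ are negligible. For $\ell<k\le K$, hypercontractivity bounds the $L^q$ norm by $C(2kq/d)^{k/2}$. The remainder is bounded by $C$ and has $L^2$ norm at most $CB_K^{-1/2}$. Its $L^q$ norm is therefore at most $CB_K^{-1/q}\le Cd^{-\ell-1}$. Summing proves \eqref{eq:Lq}.

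\smallskip\noindent{\bf Step 2. Expansion in replicas.}
Use \eqref{eq:ES} with $\kappa=Q_j$. Rotational invariance gives $\omega_0=0$. The terms with $p>T^2$ contribute at most $\rho_*^{2T^2}$, which is negligible.

Fix $S$ with $1\le|S|=p\le T^2$. Let $\<\cdot\>_0$ be the Gibbs measure with the points in $S$ omitted, and let $G(w)=\prod_{i\in S}e^{\beta v_i\psi_w(x_i)}=1+\tO(\beta)$. Then $\<F\>_X=\<FG\>_0/\<G\>_0$. Expanding the denominator in powers of $1-\<G\>_0$ up to order $r=C_2p$ gives
\[
\<F\>_X=\sum_{k=0}^{r}c_k\<FG\>_0\<G\>_0^k+O\big(\tO(\beta)^{r}\big),\qquad\sum_k|c_k|\le2^{r+1}.
\]
Since $\beta=\tO(d^{-1/2})$, for a large constant $C_2$ the remainder contributes at most $d^{-(\ell+3)p}$ to $\omega_p$.

The $S$-component of a function is obtained by centering it in each $x_i$, $i\in S$, and averaging over the other points. For the $k$-th term above, its squared norm has expectation
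\begin{equation}\label{eq:rep}
\E\Big[Q_j(\<w_0,w_0'\>)\prod_{i\in S}\Gamma_i\Big],\qquad\Gamma_i=\Cov_x\big(e^{\beta v_i\Psi(x)},e^{\beta v_i\Psi'(x)}\big).
\end{equation}
Here $\Psi=\sum_{a=0}^k\psi_{w_a}$ and $\Psi'=\sum_{a=0}^k\psi_{w_a'}$. The tuples $(w_a)$ and $(w_a')$ are independent, each with the rotationally invariant law $\E\<\cdot\>_0^{\otimes(k+1)}$.

\smallskip\noindent{\bf Step 3. Bounding the covariances.}
Write $e^{\beta v_i\Psi}=1+\beta v_i\Psi+\tO(\beta^2)$, and likewise for $\Psi'$. The covariance of the two remainders is $\tO(\beta^4)$. Every other term of $\Gamma_i$ pairs one neuron of one tuple with a function of the other tuple. That neuron is uniform and independent of the function, so \eqref{eq:Lq} applies. Hence
\[
(\E\Gamma_i^{2p})^{1/2p}\le\tO(\beta^2d^{-(\ell+1)/2}+\beta^4)=\tO(\zeta/n).
\]
By H\"older's inequality, \eqref{eq:rep} is at most $B_j^{-1/2}\,\tO(\zeta/n)^p$. There are at most $n^p$ sets $S$, so
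\[
\omega_p\le B_j^{-1/2}\,\tO(\zeta)^p+d^{-(\ell+3)p}.
\]
Summing over $p$ proves the lemma.
\end{proof}

Let $f_\mu=\int\psi_w\,{\rm d}\mu$ and $\Sigma_\mu=\int ww^{\sf T}{\rm d}\mu$. Lemma \ref{lem:chaos} and Assumption \ref{as:n} imply
\begin{equation}\label{eq:spread}
\E\|f_\mu\|_{L^2}^2\le d^{-c}\,\frac dn,\qquad\E\|\Sigma_\mu\|_F^2=\tO(1/d),\qquad d^{j-1}a_j\le d^{-c}\quad(1\le j\le\ell).
\end{equation}
For the first bound, note that $\zeta d^{-(\ell+1)/2}\,n/d=nd^{-\ell-1}+d^{(1-\ell)/2}$. The second uses $R^2=1/d+(1-1/d)Q_2(R)$. For the third, note that $\zeta d^{\ell/2-1}=d^{-1/2}+d^{1+\ell/2}/n$.

We now condition on $\eps$ and take $v=\eps$, which is admissible w.h.p.

\medskip\noindent{\bf The values of $f_\mu$ at the training points.}
Let $\mu_i$ and $\<\cdot\>_i$ be defined like $\mu$ and $\<\cdot\>_{X^{\rho_*}}$, with $v_i$ replaced by zero. They do not depend on $x_i$, and \eqref{eq:spread} applies to $\mu_i$. Restoring the $i$-th term multiplies the Gibbs density by $1+\tO(\beta)$. Expanding to first order,
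\[
f_\mu(x_i)=f_{\mu_i}(x_i)+\rho_*\beta v_iV_i(x_i)+\tO(\beta^2),
\]
where
\[
V_i(x)=\E\big[\<\psi_w(x)^2\>_i-\<\psi_w(x)\>_i^2\,\big|\,X\big].
\]
The factor $\rho_*$ appears because the first order term averages to zero when $x_i$ is resampled.

The function $V_i$ is $\tO(\|\Sigma_{\mu_i}\|_\op^{1/2})$-Lipschitz. By concentration and \eqref{eq:spread}, its expected variance under the uniform measure is $\tO(d^{-1/2})$. Its mean is $\chi+\tO(\beta)$, where $\chi$ is the mean of the same function formed without omitting any point. Using the first bound in \eqref{eq:spread} for $f_{\mu_i}(x_i)$, we get
\begin{equation}\label{eq:fit}
\E\|f_\mu(X)-\rho_*\beta\chi\,v\|_2^2\le d^{1-c}.
\end{equation}

\medskip\noindent{\bf Concluding the proof.}
Let $\mu^\pm$ be the measures associated with $\pm v$. Put $\nu=(\mu^+-\mu^-)/2$ and $f=\int\psi_w\,{\rm d}\nu$. By \eqref{eq:fit}, w.h.p.\ $f(X)=\gamma v+z$ for a scalar $\gamma$ and a vector with $\|z\|_2\le d^{1/2-c}$. By \eqref{eq:near} and Lemma \ref{lem:gauss}(b),
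\[
\<v,f(X)\>\ge\cW\|v\|_2-o(\sqrt{nd}).
\]
Therefore $\gamma\ge(1-o(1))\cW/\sqrt n$. By Lemma \ref{lem:crude}, $M(z)=o(1)$. It remains to show that $M(f(X))\le1+o(1)$.

Since $\mu^\pm\le2\mu_i^\pm$, replacing $\psi$ by $\phi_{\alpha_*}$ changes $f(X)$ negligibly, w.h.p. After this replacement, $f=g-p$, where
\[
\|g\|_{\mathcal B}\le1,\qquad p=\int p_{\alpha_*}(\<w,\cdot\>)\,{\rm d}\nu .
\]
The polynomial $p$ has mean zero, because $\nu$ has total mass zero. By the last bound in \eqref{eq:spread}, $\E\|\proj_jp\|_{L^2}^2\le Cd^{1-j-c}$ for $1\le j\le\ell$. Lemma \ref{lem:poly} now gives $M(p(X))=o(1)$ w.h.p. Thus $M(v)\le(1+o(1))/\gamma$. \qed

\subsection{Proof of Proposition \ref{prop:cost} for $\ell=1$}

In this case $\zeta$ is not small. We instead construct $m=\lceil d^{1-\delta/2}\rceil$ exactly orthogonal near-maximizers of $H$. The covariance of two neurons satisfies
\begin{equation}\label{eq:xi}
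|\Cov_x(\psi_w,\psi_{w'})|\le C(R^2+1/d).
\end{equation}

\medskip\noindent{\bf Step 1. Weakly correlated samples.}
Let $\Phi(\rho,s)=\E\<e^{sdR^2}\>_{X,X^\rho}$ for $s\ge0$. The derivative $\partial_\rho\Phi$ is the sum over $i$ of the effect of sharing the $i$-th point. This effect equals
\[
\E\big\<e^{sdR^2}\Cov_x(\Lambda_w(x),\Lambda'_{w'}(x))\big\>_i .
\]
Here the bracket is the product of the two Gibbs measures without the $i$-th point. The likelihood ratio in the first system is
\[
\Lambda_w=\frac{e^{\beta v_i\psi_w}}{\<e^{\beta v_i\psi_w}\>_i}=1+\beta v_i(\psi_w-\<\psi_w\>_i)+\tO(\beta^2),
\]
and $\Lambda'$ is the analogous ratio in the second system.

By \eqref{eq:xi}, the covariance is at most $C\beta^2v_i^2$ times a sum of four squared overlaps and $1/d$, plus $\tO(\beta^3)$. Each of these overlaps $R'$ is between one replica from each system, and the pair $(R,R')$ is exchangeable. Therefore $\E\<e^{sdR^2}R'^2\>_i\le\E\<e^{sdR^2}R^2\>_i$. Restoring the $i$-th point changes the densities by a factor $1+o(1)$. Summing over $i$,
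\[
\partial_\rho\Phi\le C_3T^4\,\partial_s\Phi+\tO(d^{1-\delta/2})\,\Phi .
\]
At $\rho=0$ the overlap is that of two independent uniform vectors, so $\Phi(0,1/4)\le C$. Integrating along the line $s=1/4-C_3T^4\rho$, we obtain
\[
\Phi(\rho_0,1/8)\le\exp\{\tO(d^{1-\delta/2})\},\qquad\rho_0=1/(8C_3T^4).
\]

\medskip\noindent{\bf Step 2. Strongly correlated samples.}
Let $j=\lceil d^{1-\delta/4}\rceil$ and $A(\rho)=\E\<R^{2j}\>_{X,X^\rho}$. Since $R^{2j}\le(8j/ed)^je^{dR^2/8}$, Step 1 gives $A(\rho_0)\le d^{-\delta j/5}$.

Write $\rho_*^2=\rho_0^b$, so that $cT^{-1/2}/\log T\le b\le1$. By \eqref{eq:ES} and H\"older's inequality,
\[
\E\iint R^{2j}\,{\rm d}\mu\,{\rm d}\mu=A(\rho_0^b)\le A(\rho_0)^b\le\eta^{2j},\qquad\eta=\exp\{-c\sqrt T/\log T\}.
\]
Note that $\eta$ is smaller than every power of $1/T$. By Markov's inequality, w.h.p.
\begin{equation}\label{eq:peaks}
(\mu\otimes\mu)(|R|>2\eta)\le2^{-j}.
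\end{equation}

\medskip\noindent{\bf Step 3. Orthogonal near-maximizers.}
By \eqref{eq:near}, w.h.p.\ there is a set $\mathcal N$ with $\mu(\mathcal N)\ge1/2$ on which $H\ge\sup H-o(\sqrt{nd})$. We claim that, for every subspace $V$ of dimension less than $m$, some $w\in\mathcal N$ satisfies $\|P_Vw\|_2\le3\sqrt\eta$.

Suppose not. Partition the unit ball of $V$ into at most $(C/\eta)^m$ cells of diameter $\eta$. For some cell, the set of $w\in\mathcal N$ that project into it has measure $\pi\ge(\eta/C)^m/2$. Let $\mu'$ be $\mu$ conditioned on this set. Then
\[
\iint R\,{\rm d}\mu'{\rm d}\mu'=\Big\|\int w\,{\rm d}\mu'\Big\|_2^2\ge(3\sqrt\eta-\eta)^2\ge4\eta .
\]
Hence $(\mu\otimes\mu)(R>2\eta)\ge2\eta\pi^2\ge e^{-CmT}$. This contradicts \eqref{eq:peaks}, and the claim follows.

Apply the claim repeatedly, with $V$ the span of the vectors already chosen. At each stage, project the new vector onto $V^\perp$ and normalize it. By Lemma \ref{lem:gauss}(b,c), we obtain w.h.p.\ orthonormal vectors $w_1^+,\dots,w_m^+$ with
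\[
H(w_a^+)\ge\cW\|v\|_2-o(\sqrt{nd}).
\]
The same construction for $-v$ gives vectors $w_a^-$.

Define $g=(2m)^{-1}\sum_a[\phi_{\alpha_*}(\<w_a^+,\cdot\>)-\phi_{\alpha_*}(\<w_a^-,\cdot\>)]$. The constant terms of $p_{\alpha_*}$ cancel. By orthonormality, $g$ belongs to
\[
\mathcal G=\{g:\ \|g\|_{\mathcal B}\le1+C/\sqrt m,\ \ {\rm Lip}(g)\le C/\sqrt m,\ \ \E_xg=0\}.
\]
Let $Y(v)=\sup_{g\in\mathcal G}\<v,g(X)\>$, which is non-negative. Using \eqref{eq:tail}, we conclude that for admissible $v$,
\[
\E Y(v)\ge\cW\|v\|_2-o(\sqrt{nd}).
\]

\medskip\noindent{\bf Step 4. Duality.}
By Lemma \ref{lem:crude}, there is $K=\tO(1)$, $K\ge1$, such that $\|u\|_*\le\cW\sqrt n$ implies $\|u\|_2\le K\sqrt n$ on $\Omega$. Choose $C_0$ so that $T^{C_0}\ge K^2T^2$.

Consider vectors $u=v+v'$, where $v$ and $v'$ have disjoint supports, $v$ is admissible, and $\|u\|_2\le K\sqrt n$. Functions in $\mathcal G$ are centered, so Jensen's inequality gives $\E Y(u)\ge\E Y(v)$. Moreover, $Y(u)$ is $CK\sqrt{n/m}$-Lipschitz in $X$. A union bound over a net of $n^{Cn}$ pairs $(v,v')$ allows a deviation of $\tO(n/\sqrt m)$. This is $o(\sqrt{nd})$, because $n\le d^{2-\delta}$. Hence w.h.p., for all such $u$,
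\begin{equation}\label{eq:dvor}
\|u\|_*\ge\cW\|v\|_2-o(\sqrt{nd}).
\end{equation}

Now take any $u$ with $\|u\|_*\le\cW\sqrt n$. Let $v'$ collect the entries of $u$ that exceed $K^2T^2$ in absolute value, and let $v=u-v'$. Then $\|v'\|_1\le n/T^2$. If $\|v\|_2>2\sqrt n$, applying \eqref{eq:dvor} to a smaller multiple of $u$ gives a contradiction. So $v$ is admissible, and \eqref{eq:dvor} yields $\|v\|_2\le(1+o(1))\sqrt n$. Thus w.h.p.
\[
\<u,\eps\>\le\|v\|_2\|\eps\|_2+\|v'\|_1\|\eps\|_\infty\le(1+o(1))n .
\]
Taking the supremum over $u$ gives $\cW\sqrt n\,M(\eps)\le(1+o(1))n$. \qed

\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:examples}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (a), comparison with the interpolator of Theorem \ref{thm:upper} gives $e(\hat\Theta)=0$ and $t(\hat\Theta)\le1+o(1)$. Both conclusions follow from Theorem \ref{thm:lower}.

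In case (b), the layers of a minimizer are balanced. Its objective value is therefore $e^2+\bar\lambda t^{2/L}$, where $e=e(\hat\Theta)$, $t=t(\hat\Theta)$ and $\bar\lambda=\lambda(\sqrt n/\cW)^{2/L}=O(1)$. Suppose that $e+t>1+\eta$ for a fixed $\eta>0$.

If $t>1+\eta/2$, the interpolator $\Theta^1$, once balanced, has a strictly smaller objective value. Otherwise $e>\eta/2$, and we compare with $\Theta^{\min(t,1)}$. Its error is at most $e-\eta/2+o(1)$, and its normalized norm is at most $t+o(1)$. Its objective value is therefore smaller by at least $\eta^2/4-o(1)$.

Both cases contradict minimality. So w.h.p.\ $e+t\le1+\eta$, and Theorem \ref{thm:lower}(b) applies for every $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
By Lemma \ref{lem:poly}, each $p_a$ is approximated with negligible error by a two-layer network of norm $\tO(d^{(\ell-1)/2})$. By sampling its units, we may take this network to be finite.

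On $[-K,K]^k$, the function $h$ is approximated within $1/K$ by a two-layer network of norm $K^{C}$, where $C$ depends only on $h$ and $k$; see \cite{Bach}. This network is $K^C$-Lipschitz. Take $K=d^c$ with $cC<\delta/4$. By hypercontractivity, $(p_1,\dots,p_k)$ leaves the box with negligible probability.

The composition is a network of depth three, with $L^2$ error $O(d^{-c})$ and norm $\tO(d^{(\ell-1)/2+\delta/4})=o(\sqrt{n/d})$. If the $p_a$ are linear, they can be absorbed into the first layer of the network for $h$, which gives depth two. Finally, the identity $f=\sigma(f)-\sigma(-f)$ adds a layer at the cost of a constant factor in the norm.
\end{proof}

\end{document}
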